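# Affinized projective varieties and quadratic monomial ideals: a short proof of the basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bouwknegt's monomial basis for the coordinate ring of an affinized projective variety defined by relations $x_ax_b=0$. The proof is an induction on the degree, carried out in the polynomial ring itself. It rests on one observation: the defining ideal is preserved if we differentiate with respect to the highest mode of one variable and then lower the modes of the neighbouring variables.

## 1. Introduction

Many $q$-series of Rogers–Ramanujan type are Hilbert series of rings with infinitely many generators. Such rings occur in the representation theory of affine Lie algebras [FS] and in the geometry of arc spaces [BMS]. Bouwknegt [Bo] used them to explain $q$-identities, his first example being

$$
\frac{q^{M_1M_2}}{(q)_{M_1}(q)_{M_2}}=\sum_{m=0}^{\min(M_1,M_2)}(-1)^m\frac{q^{m(m-1)/2}}{(q)_m(q)_{M_1-m}(q)_{M_2-m}},
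\qquad (q)_N=\prod_{k=1}^N(1-q^k). \tag{1.1}
$$

The ring in question is generated by the coefficients of two power series subject to $x_1(t)x_2(t)=0$. The right hand side comes from a Koszul resolution, and the left hand side counts a monomial basis. The theorem of [Bo, §4.1] gives such a basis for any family of relations $x_a(t)x_b(t)=0$ with $a\ne b$. That paper works out the spanning property for a single relation, and omits the details of linear independence and of the general case.

The case of one relation goes back to Levi's study of the differential ideal $[uv]$ [Le]. Two approaches to the general case are known. One identifies the ring with a principal subspace of a lattice vertex algebra and uses the combinatorial bases of such spaces (see [Ro, MP, Li] and the account in [BJM, §2.1]).

The other, the shortest we know of, is the functional realization of Feigin and Stoyanovsky [FS] (see [DFR, §3] and [DFMM, §2.3]). It identifies the graded dual of the polynomial ring with spaces of partially symmetric polynomials, turns the relations into vanishing conditions on diagonals, and factors out the product of the equations of these diagonals. This yields the Hilbert series. To obtain the basis one needs a further step, such as choosing a monomial order, finding the leading terms in the dual space, and dualizing back.

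The proof below needs no vertex algebra, dual space, symmetric polynomials, monomial order or dimension count. It removes one factor from a monomial at a time. Its only lemma follows from the Leibniz rule and a telescoping sum. To our knowledge this lemma is new; the older ideas behind it are credited in Remark 3.1.

Section 2 fixes the notation and shows the method on the simplest ideal. Section 3 contains the theorem and its complete proof. Section 4 gives an example with two relations, and section 5 closes with a remark on coefficients.

## 2. Affinized projective varieties

### 2.1. The coordinate ring

Let $\mathcal P$ be a set of pairs $(a,b)$ with $1\le a<b\le n$, and let $V\subset\mathbb P^{n-1}$ be defined by $I=\langle x_ax_b\rangle_{(a,b)\in\mathcal P}$. We call $a$ and $b$ *neighbours* if $(a,b)$ or $(b,a)$ belongs to $\mathcal P$. No index is its own neighbour.

Let $\widehat{\mathbf S}$ be the polynomial ring over $\mathbb C$ in the variables $x_a[k]$, with $1\le a\le n$ and $k\ge0$. We call $k$ the *mode* of $x_a[k]$, and put $x_a(t)=\sum_k x_a[k]t^k$. The ideal $\widehat I\subset\widehat{\mathbf S}$ is generated by the coefficients

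$$
f_{ab}[r]=\sum_{k=0}^r x_a[k]\,x_b[r-k],\qquad r\ge 0, \tag{2.1}
$$

of the series $x_a(t)x_b(t)$, for all neighbours $a,b$. The coordinate ring of the affinized variety is $\mathbf S(\widehat V)=\widehat{\mathbf S}/\widehat I$. We write $\equiv$ for congruence modulo $\widehat I$.

A monomial has *multi-degree* $M=(M_1,\dots,M_n)$ if it has $M_a$ factors of the form $x_a[k]$, for each $a$. Its *energy* is the sum of the modes of its factors. The ideal $\widehat I$ is homogeneous for both gradings. The partial Hilbert series $h_{\widehat V}(M;q)$ is the generating function, by energy, of the dimensions in multi-degree $M$.

### 2.2. First example: $I=\langle x_1x_2\rangle$

Consider the following operation on a polynomial: differentiate with respect to the highest mode of $x_2$ that occurs, then lower every mode of $x_1$ by one. We shall see that it preserves $\widehat I$. For instance,

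$$
x_2[0]f_{12}[2]-x_2[2]f_{12}[0]=x_1[2]x_2[0]^2+x_1[1]x_2[0]x_2[1]\ \longmapsto\ x_1[0]x_2[0]=f_{12}[0].
$$

It follows that $x_1[2]x_2[0]^2\notin\widehat I$, because

$$
x_1[2]x_2[0]^2\ \longmapsto\ 2x_1[1]x_2[0]\ \longmapsto\ 2x_1[0]\notin\widehat I .
$$

Linear independence will be proved in just this way.

## 3. Quadratic monomial ideals

### 3.1. A basis of $\mathbf S(\widehat V)$

Call a monomial of multi-degree $M$ *admissible* if each of its factors $x_a[k]$ satisfies

$$
k\ \ge\ d_a(M):=\sum_{b\,:\,(a,b)\in\mathcal P}M_b . \tag{3.1}
$$

These are the monomials (4.1), (4.2) of [Bo].

**Theorem** (Bouwknegt). *The admissible monomials form a basis of $\mathbf S(\widehat V)$.*

Multisets of $M_a$ modes, all at least $d_a(M)$, have generating function $q^{M_ad_a(M)}/(q)_{M_a}$. The theorem therefore gives

$$
h_{\widehat V}(M;q)=\frac{q^{\sum_{(a,b)\in\mathcal P}M_aM_b}}{(q)_{M_1}\cdots(q)_{M_n}} . \tag{3.2}
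$$

### 3.2. Lowering the modes

Fix an index $i$. Let $\tau$ be the algebra endomorphism of $\widehat{\mathbf S}$ given by

$$
\tau(x_j[k])=x_j[k-1]\qquad\text{for every neighbour $j$ of $i$},
$$

where $x_j[-1]=0$, and fixing all other variables. It preserves the multi-degree and is surjective. Its kernel is the ideal $J$ generated by the $x_j[0]$, for $j$ a neighbour of $i$. Since $\tau$ multiplies each series $x_a(t)x_b(t)$ by a power of $t$, we have $\tau(\widehat I)=\widehat I$. Hence

$$
\tau^{-1}(\widehat I)=\widehat I+J. \tag{3.3}
$$

**Lemma.** *If $g\in\widehat I$ involves no $x_i[k]$ with $k>m$, then $\tau\big(\partial g/\partial x_i[m]\big)\in\widehat I$.*

*Proof.* Let $\tau_z:\widehat{\mathbf S}\to\widehat{\mathbf S}[z]$ be the algebra homomorphism that sends $x_j[k]$ to $x_j[k-1]-z\,x_j[k]$ for the neighbours $j$ of $i$ and fixes the other variables. Thus $\tau_0=\tau$. For $h\in\widehat{\mathbf S}$ define the Laurent polynomial

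$$
Dh=\sum_{k\ge0}z^{-k-1}\,\tau_z\!\left(\frac{\partial h}{\partial x_i[k]}\right).
$$

The element in the statement is the coefficient of $z^{-m-1}$ in $Dg$. So it suffices to show that, for every generator $f=f_{ab}[r]$ and every $h$, the negative powers of $z$ in

$$
D(hf)=D(h)\,\tau_z(f)+\tau_z(h)\,D(f)
$$

have coefficients in $\widehat I$.

All coefficients of the first term lie in $\widehat I$, because $\tau_z$ multiplies $x_a(t)x_b(t)$ by a power of $t-z$. The second term contains no negative power of $z$. Indeed, $Df_{ab}[r]=0$ if $i\notin\{a,b\}$, while for a neighbour $j$ of $i$ the sum telescopes:

$$
Df_{ij}[r]=\sum_{k=0}^{r}z^{-k-1}\big(x_j[r-k-1]-z\,x_j[r-k]\big)=-x_j[r]. \qquad\square
$$

### 3.3. Proof of the theorem

We treat one multi-degree $M$ at a time, by induction on $M_1+\dots+M_n$. The case $M=0$ is clear. Otherwise let $i$ be the largest index with $M_i>0$, take $\tau$ and $J$ for this $i$, and let $M'$ be $M$ with $M_i$ decreased by one.

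By the choice of $i$ we have $d_i(M)=0$. For $a\le i$, the difference $d_a(M)-d_a(M')$ is $1$ if $a$ is a neighbour of $i$, and $0$ otherwise. So for every $m\ge0$:

$(*)$ *The map $x_i[m]\,w\mapsto\tau(w)$ is a bijection from the admissible monomials of multi-degree $M$ divisible by $x_i[m]$ onto the admissible monomials of multi-degree $M'$.*

**Linear independence.** Suppose that $\widehat I$ contains a nonzero combination $g$ of admissible monomials of multi-degree $M$. Let $x_i[m]$ be the highest mode of $x_i$ occurring in $g$. The operator $\tau\circ\partial/\partial x_i[m]$ sends a monomial $x_i[m]\,w$ to a positive integer multiple of $\tau(w)$, and kills the monomials not divisible by $x_i[m]$. By $(*)$, it therefore sends $g$ to a nonzero combination of admissible monomials of multi-degree $M'$. By the lemma this combination lies in $\widehat I$, contrary to the induction hypothesis.

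**Spanning.** Every monomial of multi-degree $M$ has the form $x_i[m]\,v$, with $v$ of multi-degree $M'$. We show by induction on $m$ that all such products are congruent to combinations of admissible monomials.

By the theorem for $M'$ and by $(*)$, we have $\tau(v)\equiv\sum_w c_w\,\tau(w)$, where $c_w\in\mathbb C$ and each $x_i[m]\,w$ is admissible of multi-degree $M$. By (3.3),

$$
v\equiv\sum_w c_w\,w+\sum_j x_j[0]\,h_j ,
$$

where $j$ runs over the neighbours of $i$, and we may take all terms to have multi-degree $M'$. Multiplying by $x_i[m]$ and using $f_{ij}[m]\equiv0$, we get

$$
x_i[m]\,v\equiv\sum_w c_w\,x_i[m]\,w-\sum_j\sum_{0\le k<m}x_i[k]\,\big(x_j[m-k]\,h_j\big). \tag{3.4}
$$

The first sum is a combination of admissible monomials. The second is empty if $m=0$, and is otherwise covered by the induction on $m$. $\square$

*Remark 3.1.* Shifts of modes such as $\tau$ are a standard tool for principal subspaces [CLM]. Georgiev [Ge] proves linear independence by removing one quasi-particle at a time and shifting the others, using intertwining operators; here the lemma does the work of those operators. The factor $t-z$ in $\tau_z$ is the one familiar from lattice vertex operators and from the functional realization [FS]. The derivative with respect to the highest mode is the separant of differential algebra [Ri]. No result from these sources is used above.

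## 4. An example: $I=\langle x_1x_2,\,x_2x_3\rangle$

In multi-degree $(1,1,1)$ the admissible monomials are $x_1[a]x_2[b]x_3[c]$ with $a,b\ge1$. Take the inadmissible monomial $x_3[1]\,v$ with $v=x_1[0]x_2[1]$. Here $i=3$, and $\tau$ lowers the modes of $x_2$.

We have $\tau(v)=f_{12}[0]=\tau(f_{12}[1])$, so $v-f_{12}[1]=-x_1[1]x_2[0]$ lies in $J$. Then (3.4) reads

$$
x_1[0]x_2[1]x_3[1]\equiv x_1[1]x_2[1]x_3[0].
$$

The right hand side is admissible. It is not in $\widehat I$, since the lemma, applied with $i=3,2,1$ in turn, gives

$$
x_1[1]x_2[1]x_3[0]\ \longmapsto\ x_1[1]x_2[0]\ \longmapsto\ x_1[0]\ \longmapsto\ 1 .
$$

## 5. Concluding remarks

The proof uses neither the energy grading nor any information about the syzygies of the $f_{ab}[r]$. This is why the general case is no longer than the case of one relation.

Characteristic zero enters only through the positive integers produced by differentiation, and this restriction can be removed. The spanning argument is valid over $\mathbb Z$, and linear independence over $\mathbb C$ implies linear independence over $\mathbb Z$. The admissible monomials are thus a $\mathbb Z$-basis of the ring defined by (2.1) over $\mathbb Z$. By extension of scalars, the theorem holds over every commutative ring.
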